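\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[equation]{Question}
\newtheorem{Construction}[equation]{Construction}
\def\PP{{\mathbb P}} \def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}}
\def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\calO{{\mathcal O}} \def\calT{{\mathcal T}} \def\calK{{\mathcal K}}
\def\db{\bar\partial} \def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Symplectic rigidity of two-step Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symplectic cohomological rigidity problem asks whether every
isomorphism of cohomology rings that matches the symplectic classes comes
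from a symplectomorphism. We prove that it does for all Bott manifolds of
real dimension six, and for two-step Bott manifolds of every dimension.
The symplectomorphisms come from an almost complex structure, in general
non-integrable, that can be deformed to both toric structures while the
given class remains tame. For arbitrary Bott manifolds the problem
remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

For a vector bundle $E$, let $\PP(E)$ be the bundle of lines in $E$.
A \textbf{Bott tower} is a sequence of fibrations
$$ M_n \to M_{n-1} \to \cdots \to M_0=\{\text{point}\},
   \qquad M_k=\PP(\calO\oplus L_k), $$
where $L_k$ is a holomorphic line bundle over $M_{k-1}$. The top space
$M=M_n$ is a \textbf{Bott manifold}. It is a smooth projective toric
variety \cite{GK}. Together with a torus-invariant K\"ahler form, it is a
\textbf{symplectic Bott manifold}.

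Up to equivariant symplectomorphism, these spaces are classified by their
moment polytopes. If we forget the torus action, different polytopes can
give the same symplectic manifold, as happens for Hirzebruch surfaces.
The expected classification is cohomological.

\begin{Question}\label{question}
Let $(M,\omega)$ and $(M',\omega')$ be symplectic Bott manifolds, and let
$\varphi\colon H^*(M';\Z)\to H^*(M;\Z)$ be an isomorphism of graded rings
that takes $[\omega']$ to $[\omega]$. Is $\varphi$ induced by a
symplectomorphism?
\end{Question}

This is the Bott case of the symplectic cohomological rigidity problem,
as formulated in \cite{PT} and \cite[\S4]{Pab}. Its smooth counterpart
goes back to Masuda and Suh \cite{MS}. For Bott manifolds, Choi, Hwang,
and Jang \cite{CHJ}, building on work of Ishida \cite{Ish}, showed that
every isomorphism of cohomology rings comes from a diffeomorphism. For
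general toric manifolds, Fu, Gong, Ivanov, and Li \cite{FGIL} found
counterexamples.

Less is known in the symplectic category. McDuff \cite[\S2.4]{McD11}
treated toric manifolds with the cohomology ring of a product of
projective spaces. Pabiniak and Tolman \cite{PT} answered
Question~\ref{question} positively when the forms are rational and
$H^*(M;\Q)\cong H^*((\PP^1)^n;\Q)$, that is, when the rational cohomology
is generated by degree two classes of square zero. We know of no published
answer beyond this case, even for $n=3$.

Let $V\subseteq H^2(M;\Z)$ be the subgroup generated by the classes of
square zero. We say that $M$ is \textbf{two-step} if, for some $l\geq0$,
$$ H^*(M;\Z)/(V)\ \cong\ H^*((\PP^1)^l;\Z). $$
For example, a fibre product of bundles $\PP(\calO\oplus L)$ over
$(\PP^1)^m$, each with $c_1(L)^2\neq0$, is two-step. So is every Bott
manifold of real dimension eight for which all the classes $c_1(L_k)$ are
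even.

\begin{Theorem}\label{main}
The answer to Question~\ref{question} is positive if
\begin{enumerate}
\item[(a)] $\dim_\R M\leq6$, or if
\item[(b)] $M$ is two-step, of any dimension.
\end{enumerate}
\end{Theorem}

The forms need not be rational. We do not answer
Question~\ref{question} in full. The first cases that escape our method
are eight dimensional towers over an odd Hirzebruch surface.

Two difficulties arise beyond the setting of \cite{PT}. First, Pabiniak
and Tolman degenerate one complex manifold into the other, whereas in
Theorem~\ref{main} both complex structures can be rigid. Second, the
smooth classification changes the tower one stage at a time, and the
given class need not be K\"ahler on the intermediate towers. Examples of
both phenomena appear in Section~\ref{sec:examples}.

We therefore give up integrability and change all the stages at once. We
build an almost complex tower in which every stage has a holomorphic
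section. Rescaling the fibres degenerates such a tower to a Bott tower.
This is an almost complex version of the degenerations of Bott--Samelson
manifolds that are due to Grossberg and Karshon \cite{GK} and Pasquier
\cite{Pas}, in the torus-equivariant form given by Karshon and Yang
\cite{KY}. Taming is an open condition, so every K\"ahler class of the
special fibre contains a form that tames the general fibre. Our task is to
find one almost complex structure that is related in this way, exactly or
approximately, to both $M$ and $M'$.

Section~\ref{sec:tame} sets up tame cones and equivariant families.
Section~\ref{sec:common} constructs the common almost complex structure
and deduces a criterion for two towers to be symplectomorphic,
Theorem~\ref{criterion}. Section~\ref{sec:rigidity} checks this criterion
in the cases of Theorem~\ref{main}, and Section~\ref{sec:examples} gives
examples. Appendices~\ref{app:taming} and~\ref{app:wronskian} contain the
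two estimates on which the argument rests.

\section{Tame cones and equivariant families}\label{sec:tame}

In this section we describe a class of almost complex structures on a Bott
manifold whose taming forms are isotopic to K\"ahler forms.

\subsection*{Bott towers}\

A holomorphic line bundle over a Bott manifold is determined by its first
Chern class, and every integral class occurs. Let $\alpha_k=c_1(L_k)$, and
let $y_k$ be the first Chern class of the vertical tangent bundle of
$M_k\to M_{k-1}$. We omit pullbacks from the notation. The two summands of
$\calO\oplus L_k$ give the two \textbf{distinguished sections}. They are
Poincar\'e dual to $(y_k\pm\alpha_k)/2$. Replacing $\alpha_k$ by
$-\alpha_k$ only interchanges them.

The square-free monomials in the classes $x_k=(y_k+\alpha_k)/2$ form a
basis of $H^*(M;\Z)$, those in the $y_k$ form a basis of $H^*(M;\Q)$, and
\begin{equation}\label{relations}
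 x_k^2=\alpha_kx_k,\qquad y_k^2=\alpha_k^2 .
\end{equation}
A real class on a projective toric manifold is K\"ahler exactly if it is
positive on the invariant curves \cite[\S6.3]{CLS}. Hence, for
$\mu\in H^2(M_{k-1};\R)$,
\begin{equation}\label{kahler}
 hy_k+\mu \text{ is K\"ahler on } M_k \iff
 h>0 \text{ and } \mu\pm h\alpha_k \text{ are K\"ahler on } M_{k-1}.
\end{equation}
The classes $\mu\pm h\alpha_k$ are the restrictions to the distinguished
sections.

We may reorder the stages, as long as each $\alpha_k$ is a combination of
earlier $y_i$. A set $\Lambda$ of stages is \textbf{closed} if, for each
$k\in\Lambda$, the class $\alpha_k$ is a combination of the $y_i$ with
$i\in\Lambda$. It then defines a Bott manifold $M_\Lambda$ and a
holomorphic projection $M\to M_\Lambda$. The next lemma is used in the
proof of Theorem~\ref{criterion}.

\begin{Lemma}\label{sum}
For each $k$, let $\Lambda_k$ be a closed set that contains $k$. Then
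every K\"ahler class on $M$ is a sum, over $k$, of pullbacks of K\"ahler
classes on the $M_{\Lambda_k}$.
\end{Lemma}

\begin{proof}
Define a basis $\nu_1,\ldots,\nu_n$ recursively: write
$\alpha_k=\sum_{i<k}a_i\nu_i$ and put $\nu_k=y_k+\sum_{i<k}|a_i|\nu_i$. By
\eqref{kahler} and induction, for every closed set $\Lambda$, the K\"ahler
cone of $M_\Lambda$ consists of the combinations of the $\nu_i$,
$i\in\Lambda$, with positive coefficients. Now divide the coefficient of
each $\nu_i$ equally among those $k$ for which $i\in\Lambda_k$.
\end{proof}

\subsection*{Almost complex structures from connections}\

Let $(X,J)$ be a closed almost complex manifold, and let $E\to X$ be a
complex vector bundle of rank two. A connection $\nabla$ on $E$ gives an
almost complex structure $J(\nabla)$ on $\PP(E)$: lift $J$ to the
horizontal spaces, and use the standard structure on the fibres. It
depends only on the \textbf{$\db$-operator} $\nabla^{0,1}$, and it does
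not change if we tensor $E$ with a line bundle with connection. Sections
that are killed by $\db$, and subbundles that are preserved by $\db$, are
called holomorphic. We never assume that $\db^2=0$. A holomorphic
subbundle is preserved by some connection with the given $\db$-operator.

Let $\ell\subset E$ be a line subbundle. We call
$c_1(\Hom(\ell,E/\ell))$ its \textbf{normal class}. If $\ell$ is spanned
by a nowhere vanishing section, this class is $c_1(E)$. If the normal
class is $\pm c_1(L)$, then a smooth splitting of $E$ gives a smooth
isomorphism of projective bundles
\begin{equation}\label{recognize}
 \PP(E)\cong\PP(\calO\oplus L)
\end{equation}
that takes $\PP(\ell)$ to a distinguished section. Like any isomorphism of
projective bundles, it preserves the class $y$.

\subsection*{The tame cone}\

A two-form $\omega$ \textbf{tames} $J$ if $\omega(v,Jv)>0$ for all
$v\neq0$. The \textbf{tame cone} $\calT(J)\subset H^2(X;\R)$ is the set of
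classes of closed forms that tame $J$. Two symplectic forms are
\textbf{isotopic} if they differ by a diffeomorphism that is isotopic to
the identity.

\begin{Lemma}\label{moser}
Let $J_\tau$, $0\leq\tau\leq1$, be a continuous path with
$\lambda\in\calT(J_\tau)$ for all $\tau$. If closed forms $\omega_0$ and
$\omega_1$ in the class $\lambda$ tame $J_0$ and $J_1$ respectively, then
they are isotopic.
\end{Lemma}

\begin{proof}
Subdivide $[0,1]$ into intervals on each of which a single form in the
class $\lambda$ tames all the $J_\tau$. Two cohomologous forms that tame
the same structure are joined by a segment of symplectic forms, so Moser's
theorem applies.
\end{proof}

Let $E=A\oplus B$ be a sum of Hermitian line bundles with a diagonal
connection $\nabla$, and fix a Riemannian metric on $X$. We call a
one-form $\Gamma$ with values in $\operatorname{End}E$
\textbf{$(C,\delta)$-small} if the $(0,1)$-parts of its diagonal entries
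have norm at most $C$, and those of its off-diagonal entries have norm at
most $\delta$.

\begin{Proposition}\label{taming}
Let $\lambda\in H^2(\PP(E);\R)$ be positive on the fibre, and suppose that
its restrictions to $\PP(A)$ and to $\PP(B)$ lie in $\calT(J)$. Then for
every $C$ there exist $\delta>0$ and a closed form in the class $\lambda$
that tames $J(\nabla+\Gamma)$ for all $(C,\delta)$-small $\Gamma$.
\end{Proposition}

We prove this in Appendix~\ref{app:taming}. It will be essential that $C$
can be large.

\subsection*{Triangular structures}\

A connection on $A\oplus B$ that preserves one of the summands has the
form $\nabla+\Gamma$, where $\nabla$ is diagonal and $\Gamma$ is strictly
triangular. It belongs to the family
\begin{equation}\label{family}
 J(\nabla+t\Gamma),\qquad t\in\C .
\end{equation}
This family is $\C^\times$-equivariant: rescaling one summand by $s$
carries the fibre over $t$ to the fibre over $st$. These rescalings are
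isotopic to the identity, and $t\Gamma$ is $(0,\delta)$-small for small
$t$. So Proposition~\ref{taming} has the following consequence.

\begin{Corollary}\label{onestage}
If $\lambda$ is as in Proposition~\ref{taming}, then $\lambda$ lies in the
tame cone of the structure defined by any connection that preserves $A$
or $B$.
\end{Corollary}

An almost complex structure on a Bott manifold is \textbf{triangular} if
it is obtained, stage by stage, from connections on the bundles
$\calO\oplus L_k$, each of which preserves one of the two summands.

\begin{Proposition}\label{triangular}
Let $J$ be a triangular structure on $M$ and let $\omega$ be a K\"ahler
form on $M$. Then $[\omega]\in\calT(J)$, and every form in this class that
tames $J$ is isotopic to $\omega$.
\end{Proposition}

\begin{proof}
The first claim follows from \eqref{kahler} and Corollary~\ref{onestage},
by induction on the height. Join each connection linearly to a diagonal
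Chern connection. This gives a path of triangular structures from $J$ to
the complex structure of $M$, to which Lemma~\ref{moser} applies.
\end{proof}

The following integrable case is close to the degenerations in \cite{PT}.
We use it in Section~\ref{sec:rigidity} to put towers into a normal form.

\begin{Corollary}\label{move}
Suppose that $\alpha_k=cy_j$ with $c\in\Z$. Let $M^\flat$ be the tower in
which $\alpha_k$ is replaced by $c\alpha_j$, while the other $\alpha_i$
keep their expressions in terms of $y_1,\ldots,y_n$. For every K\"ahler
form on $M$ there is a symplectomorphism, preserving all the $y_i$, to a
K\"ahler form on $M^\flat$.
\end{Corollary}

\begin{proof}
We may assume that $c>0$. Let $a$ and $b$ be holomorphic sections that cut
out the distinguished sections of the $j$th stage. The $k$th stage of
$M^\flat$ is $\PP(E)$ for
$$ E=\calO\big(c(y_j+\alpha_j)/2\big)\oplus\calO\big(c(y_j-\alpha_j)/2\big).$$
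The holomorphic section $(a^c,b^c)$ vanishes nowhere, and $c_1(E)=cy_j$.
So \eqref{recognize} extends to a diffeomorphism $M^\flat\to M$ under
which the complex structure of $M^\flat$ is triangular. By
Proposition~\ref{triangular}, a K\"ahler class on $M$ is positive on the
curves of $M^\flat$, hence is K\"ahler on $M^\flat$, and the two K\"ahler
forms in this class are isotopic.
\end{proof}

\section{An almost complex structure common to two towers}
\label{sec:common}

In this section we compare two towers that differ at stages of two kinds:
stages over a product of lines, and stages one floor higher.

\subsection*{Roots and adapted operators}\

Let $S$ be a product of projective lines, and let $\alpha\in H^2(S;\Z)$.
A \textbf{root} for $\alpha$ is a class $w\in H^2(S;\Q)$ with
$w^2=\alpha^2$. We call $(S,\alpha)$ \textbf{elementary} if
$\dim_\C S\leq2$, or if at least three of the coordinates of $\alpha$ in
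the standard basis are non-zero.

\begin{Lemma}\label{signs}
Let $(S,\alpha)$ be elementary and let $w$ be a root. After possibly
changing the signs of $\alpha$ and $w$, the class $z=(\alpha+w)/2$ is nef,
and it is zero if $\dim_\C S\geq3$. Let $z'=(\alpha-w)/2$, and let $m$ be
the least positive integer such that $mz$ is integral. Then the zero set
$D$ of a general holomorphic section $\sigma$ of $\calO(mz)$ is smooth,
and $\calO(mz')$ is topologically trivial on $D$.
\end{Lemma}

\begin{proof}
If $\dim S\geq3$, the coordinates satisfy $w_iw_j=\alpha_i\alpha_j$ for
$i\neq j$, which forces $w=\pm\alpha$. We make $z=0$, and $D$ is empty. If
$\dim S=1$, then one of $\pm z$ is nef and $D$ is finite.

Let $\dim S=2$. The equation $zz'=0$ reads $z_1z_2'+z_2z_1'=0$. So if
$z_1z_2<0$ then $z_1'z_2'\geq0$, and one of $\pm z$, $\pm z'$ is nef. We
may assume that it is $z$. The curve $D$ is smooth by Bertini's theorem.
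If $z$ is ample, $D$ is connected, and $z'$ has degree zero on it. If $z$
is non-zero but not ample, then $D$ is a union of fibres of a ruling, and
$z'$ is a multiple of the fibre class.
\end{proof}

Let $L$ be a smooth line bundle with $c_1(L)=\alpha$; we replace it by
$L^{-1}$ when we change the sign of $\alpha$. In the notation of
Lemma~\ref{signs}, the bundle $\calO(mz)\otimes L^{-m}$ has class $-mz'$.
A $\db$-operator on $L$ is \textbf{adapted} to $w$ if this bundle has a
smooth section $\sigma'$ that is nowhere zero on $D$ and is holomorphic
near $D$. The holomorphic structure of $L$ is usually not adapted, and
this is where we lose integrability. The next lemma lets us adapt one
operator to several roots.

\begin{Lemma}\label{adapt}
Let $\dim_\C S\leq2$. Let $D_i$ be finitely many smooth divisors in $S$
with finite pairwise intersections. Let $N$ and $F_i$ be holomorphic line
bundles, and let $e_i$ be non-zero integers, such that
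$F_i\otimes N^{e_i}$ is topologically trivial on $D_i$. Then there is a
$\db$-operator on $N$ for which each $F_i\otimes N^{e_i}$ has a smooth
section that is nowhere zero on $D_i$ and is holomorphic near $D_i$.
\end{Lemma}

\begin{proof}
Choose smooth sections $\sigma_i'$ that are nowhere zero on $D_i$. We can
make them holomorphic, for the given structures, near the finitely many
points where two of the divisors meet. The $(0,1)$-form
$-\db\sigma_i'/(e_i\sigma_i')$ is defined near $D_i$ and vanishes near
those points. So there is a $(0,1)$-form on $S$ that agrees with it near
$D_i$ for every $i$. Add this form to the operator on $N$.
\end{proof}

\subsection*{The first floor}\

\begin{Construction}\label{first}
Let $(S,\alpha)$ be elementary, and let $\alpha'$ be an integral root with
$\alpha'\equiv\alpha \bmod 2$. Let $Y$ and $Y'$ be the corresponding
bundles $\PP(\calO\oplus L)$ and $\PP(\calO\oplus L')$ over $S$. Fix
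finitely many roots. We construct
\begin{enumerate}
\item[(i)] $\db$-operators on $L$ and on $L'$ that are adapted to all
these roots, giving triangular structures $J_Y$ on $Y$ and $J_{Y'}$
on $Y'$; and
\item[(ii)] a projective bundle $P\to S$ with an almost complex structure
that admits isomorphisms $f\colon P\to Y$ and $f'\colon P\to Y'$ over $S$,
which carry it to triangular structures as close as we wish to $J_Y$ and
to $J_{Y'}$, respectively.
\end{enumerate}

Apply Lemma~\ref{signs} to the root $\alpha'$. Here $m=1$. Denote the
resulting data by $z_0,z_0',\sigma_0,D_0$. Put $N=\calO(z_0')$, so that
$$ L=\calO(z_0)\otimes N,\qquad L'=\calO(z_0)\otimes N^{-1}. $$
We keep the holomorphic structure on $\calO(z_0)$ and change the operator
on $N$. Each adaptedness condition in (i) has the form considered in
Lemma~\ref{adapt}. So does the requirement that $N^{-1}$ have a section
$\sigma_0'$ that is nowhere zero on $D_0$ and holomorphic near $D_0$.
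General choices of the divisors have finite pairwise intersections, so we
can satisfy all these conditions at once. (If $\dim S\geq3$, the divisors
are empty and there is nothing to do.)

The form $\db\sigma_0'/\sigma_0$ is smooth on $S$. Let $P=\PP(E)$, where
$$ E=\calO(z_0)\oplus N^{-1},\qquad
 \db_E(u,v)=\Big(\db u,\ \db v-\frac{\db\sigma_0'}{\sigma_0}\,u\Big). $$
The summand $N^{-1}$ is holomorphic. So the evident isomorphism
$P\cong Y$ gives a triangular structure whose diagonal part is $J_Y$. The
section $(\sigma_0,\sigma_0')$ is also holomorphic, and it vanishes
nowhere. It spans a trivial subbundle, whose quotient is $\det E=L'$ with
the chosen operator. So \eqref{recognize} gives an isomorphism
$P\cong Y'$ and a triangular structure whose diagonal part is $J_{Y'}$.
Composing each of these isomorphisms with a rescaling, as in
\eqref{family}, gives (ii).
\end{Construction}

\subsection*{The second floor}\

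One floor higher we do not find two holomorphic sections. Instead, we find
one holomorphic section for a connection that is almost diagonal.

\begin{Proposition}\label{second}
Let $(S,\alpha)$ be elementary and let $w$ be a root. Equip
$Y=\PP(\calO\oplus L)$ with the almost complex structure $J_Y$ that is
defined by an operator on $L$ adapted to $w$. Let
$$ \beta=cy+dw,\qquad \beta'=dy+cw,\qquad |c|>|d|, $$
be integral classes on $Y$ that are congruent modulo $2$. Then there exist
Hermitian line bundles $A,B$ over $Y$ with $c_1(A)-c_1(B)=\pm\beta$, a
diagonal connection $\nabla$ on $A\oplus B$, and a constant $C$, with the
following property. For every $\delta>0$ there is a $(C,\delta)$-small
$\Gamma$ such that $\nabla+\Gamma$ preserves a line subbundle of normal
class $\pm\beta'$.
\end{Proposition}

\begin{proof}
The statement is not affected by changing the signs of $\alpha$, $w$,
$\beta$, or $\beta'$. So we may assume that $z=(\alpha+w)/2$ is nef and
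that $c>|d|$. Let $m,\sigma,\sigma'$ be as above. The classes
$$ \tfrac12(\beta+\beta')=\tfrac12(c+d)(y+w),\qquad
   \tfrac12(\beta'-\beta)=\tfrac12(c-d)(w-y) $$
are integral. Restricting them to a fibre and to the distinguished
sections, we see that $c\pm d$ and $(c\pm d)z$ are integral. Hence
$c+d=mp$ and $c-d=mq$ for positive integers $p$ and $q$.

The tautological bundle $T\subset\calO\oplus L$ over $Y$ is a holomorphic
subbundle. The two components of its inclusion are holomorphic sections
$b$ of $T^{-1}$ and $a$ of $T^{-1}\otimes L$, without common zeros. Fix
Hermitian metrics on $\calO(mz)$, $L$, and $T$, and connections with the
given $\db$-operators. A bar denotes the metric dual, which is a section
of the inverse bundle. For $0<\eps\leq1$, put
\begin{equation}\label{uv}
 u=\sigma b^m+\eps\sigma'a^m,\qquad
 v=\sigma\bar a^m-\eps\sigma'\bar b^m .
\end{equation}
These are sections of bundles with classes $m(y+w)/2$ and $m(w-y)/2$. The
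formula is that of quaternion multiplication, and it gives
\begin{equation}\label{norm}
 |u|^2+|v|^2=\big(|\sigma|^2+\eps^2|\sigma'|^2\big)
             \big(|a|^{2m}+|b|^{2m}\big)>0 .
\end{equation}
Let $A$ and $B$ be the $p$th and the $q$th powers of these two bundles,
with the induced metrics and connections. They do not depend on $\eps$.
Their classes have difference $\beta$ and sum $\beta'$. Put
\begin{equation}\label{st}
 s=u^p,\qquad t=\eps^{p-1/2}\,v^q .
\end{equation}
Then $(s,t)$ spans a line subbundle of $A\oplus B$ with normal class
$\beta'$. Let $W=t\nabla s-s\nabla t$. By Lemma~\ref{wronskian}, there is
a constant $C_0>0$ such that, for any $\delta_0>0$ and all sufficiently
small $\eps$,
$$ |W^{0,1}|\leq C_0|s||t|+\delta_0\big(|s|^2+|t|^2\big). $$
The right hand side is at most $\sqrt{3R}$, where
$R=C_0^2|s|^2|t|^2+\delta_0^2(|s|^4+|t|^4)>0$. Define
$$ \Gamma=\frac{W}{R}
 \begin{pmatrix} -C_0^2\,\bar s\bar t & -\delta_0^2\,\bar t^{\,2}\\
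                 \delta_0^2\,\bar s^2 & 0\end{pmatrix}. $$
This form is $(2C_0,2\delta_0)$-small. It satisfies
$W+\Gamma_{11}st+\Gamma_{12}t^2-\Gamma_{21}s^2=0$, which says that
$\nabla+\Gamma$ preserves the line spanned by $(s,t)$.
\end{proof}

\subsection*{Assembling the floors}\

Let $M$ and $M'$ be Bott manifolds whose integral cohomology rings are
identified in such a way that $y_k=y_k'$ for all $k$. Then
$\alpha_k^2=(\alpha_k')^2$ and $\alpha_k\equiv\alpha_k'\bmod 2$.

\begin{Theorem}\label{criterion}
Suppose that the stages can be partitioned into sets $K_0,K_1,K_2,K_3$ as
follows.
\begin{enumerate}
\item[(0)] If $i\in K_0$, then $\alpha_i=\alpha_i'=0$.
\item[(1)] If $j\in K_1$, then $\alpha_j$ and $\alpha_j'$ come from the
product $S_j$ of some of the stages in $K_0$, and $(S_j,\alpha_j)$ is
elementary.
\item[(2)] If $k\in K_2$, then $\alpha_k=cy_j+dw$ and
$\alpha_k'=dy_j+cw$, where $|c|\neq|d|$, $j\in K_1$, and
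$w\in H^2(S_j;\Q)$ is a root for $\alpha_j$.
\item[(3)] If $k\in K_3$, then $\alpha_k'=\pm\alpha_k$.
\end{enumerate}
Let $\omega$ and $\omega'$ be K\"ahler forms on $M$ and $M'$ that
represent the same class $\lambda$. Then the identification of the
cohomology rings is induced by a symplectomorphism.
\end{Theorem}

\begin{proof}
Order both towers so that $K_0,K_1,K_2,K_3$ come in this order. Say that
$k\in K_2$ \emph{belongs to $M$} if $|c|>|d|$, and that it \emph{belongs
to $M'$} otherwise. We make four choices, whose order matters.

\emph{The classes.} Let $Z$ be the part of $M$ below $K_3$. Restricting
$\lambda$ successively to the distinguished sections of the stages in
$K_3$, we obtain finitely many K\"ahler classes on $Z$. For $k\notin K_3$,
let $Z_k$ be the subtower that consists of $k$ alone in case (0), of $S_k$
and $k$ in case (1), and of $S_j$, $j$, and $k$ in case (2). By
Lemma~\ref{sum}, there are finite sets $\calK_k$ of K\"ahler classes on
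the $Z_k$ such that each of our classes on $Z$ is a sum of one element
from each $\calK_k$. Choose similar sets for $M'$.

\emph{The operators.} For each $j\in K_1$, apply Construction~\ref{first},
with the roots $w$ that occur in (2). This gives triangular structures
$J_j$ on $Z_j$ and $J_j'$ on $Z_j'$, and an almost complex manifold $P_j$.

\emph{The second floor connections.} Let $k$ belong to $M$, and let $j$ be
as in (2). Proposition~\ref{second}, over $(Z_j,J_j)$, gives a connection
$\nabla_k$ and a constant $C$. By Proposition~\ref{triangular}, the
classes in $\calK_k$ satisfy the hypothesis of Proposition~\ref{taming}.
Choose forms in these classes, and one $\delta$, as in that proposition.
Then choose a $(C,\delta)$-small $\Gamma_k$ as in
Proposition~\ref{second}. Our forms tame $J(\nabla_k+\tau\Gamma_k)$ for
all $\tau\in[0,1]$. By compactness, they still do so if $J_j$ is replaced
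by any structure in some $C^0$-neighbourhood of $J_j$. If $k$ belongs to
$M'$, make the same choices over $(Z_j',J_j')$.

\emph{The rescalings.} Using part (ii) of Construction~\ref{first}, choose
$f_j\colon P_j\to Z_j$ and $f_j'\colon P_j\to Z_j'$ that carry the
structure of $P_j$ into all these neighbourhoods.

\smallskip
We now build an almost complex tower $(X,J)$, together with
diffeomorphisms $f\colon X\to M$ and $f'\colon X\to M'$ that are
isomorphisms of projective bundles at each stage. For the stages in $K_0$
take standard lines. For $j\in K_1$ take the pullback of $P_j$, with the
maps $f_j$ and $f_j'$. If $k$ belongs to $M$, take the pullback under
$f_j$ of $Z_k\to Z_j$, with the connection $\nabla_k+\Gamma_k$. This
connection preserves a section of normal class $\pm\alpha_k'$. So
\eqref{recognize} identifies this stage with the $k$th stage of $M'$, in
such a way that the connection preserves a distinguished section. Treat
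the stages that belong to $M'$ symmetrically. For the stages in $K_3$,
take any diagonal connection. At every stage $f^*y_k=(f')^*y_k'$, so
$f^*=(f')^*$ under the given identification.

Let $J_\tau$ be obtained from $J$ by replacing $\Gamma_k$ with
$\tau\Gamma_k$ for every $k$ that belongs to $M$. Then $J_1=J$, and
$f_*J_0$ is triangular on $M$. We claim that $\lambda\in\calT(f_*J_\tau)$
for all $\tau$.

The structure $f_*J_\tau$ induces structures on $Z$ and on each $Z_k$, and
the projections $Z\to Z_k$ are holomorphic. The classes in $\calK_k$ lie
in the tame cone of $Z_k$. If $k$ belongs to $M$, this holds by our
choices. Otherwise the structure on $Z_k$ is triangular, and it holds by
Proposition~\ref{triangular}. The projections together embed $Z$ in
$\prod_kZ_k$, so a sum of pullbacks of taming forms is taming. Thus our
finitely many classes on $Z$ lie in its tame cone. Applying
Corollary~\ref{onestage} to the stages in $K_3$ proves the claim.

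Let $\Omega$ be a form in the class $f^*\lambda$ that tames $J$. By the
claim, Lemma~\ref{moser}, and Proposition~\ref{triangular}, $\Omega$ is
isotopic to $f^*\omega$. The construction is symmetric in $M$ and $M'$, so
$\Omega$ is also isotopic to $(f')^*\omega'$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

In this section we prove Theorem~\ref{main}. We use $\varphi$ to identify
the cohomology rings of $M$ and $M'$, and we write
$\lambda=[\omega]=[\omega']$.

\subsection*{Matching the stages}\

If $u$ involves only stages before $j$, then the terms of $(cy_j+u)^2$
that involve $y_j$ add up to $2cy_ju$. Hence the degree two classes of
square zero are the multiples of the $y_i$ with $i$ in the set
$$ I=\{\,i\mid y_i^2=0\,\}. $$
This set contains $1$, and it is closed by \eqref{relations}. We always
place it first. The group $H^2(M_I;\Z)$ is the saturation of $V$. The
quotient of $H^*(M;\Z)$ by the ideal that this group generates is the
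cohomology ring of the fibre of $M\to M_I$, which is again a Bott
manifold.

Choi, Masuda, and Murai \cite{CMM} showed that a ring isomorphism permutes
the $y_k$ up to scalars; see also \cite[\S3]{CHJ}. With a common K\"ahler
class, the scalars disappear and the orders can be matched.

\begin{Lemma}\label{match}
If $\lambda$ is K\"ahler on both $M$ and $M'$, then the stages can be
ordered so that $y_k=y_k'$ for all $k$.
\end{Lemma}

\begin{proof}
Write $\lambda=\sum h_ky_k$. By \eqref{kahler} and convexity, every
truncation $\sum_{i\leq k}h_iy_i$ is K\"ahler on $M_k$. It follows that
all the $h_k$ are positive, and that $h_j>|c|h_k$ whenever
$\alpha_k=cy_j$.

We argue by induction on the height. The class $\lambda$ restricts to a
K\"ahler class on the fibre of $M\to M_I$, and similarly for $M'$. So we
can order the stages outside $I$ in such a way that $y_k'=y_k+v_k$ with
$v_k\in H^2(M_I)$. The square of $y_k'$ involves only earlier stages, so
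$y_kv_k=0$, and $v_k=0$.

The remaining part of $\lambda$ is thus the same in both towers. The
coefficients are positive, so, after renumbering, $y_i'$ is a positive
multiple of $y_i$ for each $i\in I$. Let $u_i$ be the primitive class on
this ray, and let $\hat h_i$ be its coefficient in $\lambda$. We have
$y_i=2u_i$ if $\alpha_i$ is even, and $y_i=u_i$ otherwise. If $k\in I$ and
$\alpha_k\neq0$, then $\alpha_k=pu_j$ for some $j\in I$ and some integer
$p\neq0$, and
$$ \hat h_j>|p|\,h_k\geq\hat h_k . $$
The same holds for $M'$. So ordering $I$ by decreasing $\hat h_i$ is
allowed in both towers. For $k\in I$, we then have
$H^2(M_k;\Z)=H^2(M_k';\Z)$, because both are the saturation of the span of
$u_1,\ldots,u_k$. Each of $y_k$ and $y_k'$ maps to twice a generator of
$H^2(M_k;\Z)/H^2(M_{k-1};\Z)$, so they are equal.
\end{proof}

Once the stages are matched, $\alpha_k$ and $\alpha_k'$ can differ in only
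one way.

\begin{Lemma}\label{shape}
Suppose that $\alpha_k'\neq\pm\alpha_k$, and let $y_j$ be the last
variable that occurs in $\alpha_k$ or in $\alpha_k'$. Then
$\alpha_k=cy_j+dw$ and $\alpha_k'=dy_j+cw$, where $|c|\neq|d|$ and
$w\in H^2(M_{j-1};\Q)$ satisfies $w^2=\alpha_j^2$.
\end{Lemma}

\begin{proof}
Write $\alpha_k=cy_j+u$ and $\alpha_k'=dy_j+u'$. Comparing their squares,
we get $cu=du'$ and $c^2\alpha_j^2+u^2=d^2\alpha_j^2+(u')^2$. If
$c=\pm d$, then $\alpha_k'=\pm\alpha_k$. Otherwise, the first equation
gives a class $w$ with $u=dw$ and $u'=cw$, and the second gives
$w^2=\alpha_j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Match the stages by Lemma~\ref{match}. Put the first stage in $K_0$. Put
the second in $K_1$, with $S_2=M_1=\PP^1$. If $\alpha_3$ and $\alpha_3'$
both come from $M_1$, put the third stage in $K_1$ too. Otherwise, by
Lemma~\ref{shape}, it can be put in $K_2$ or in $K_3$. Now apply
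Theorem~\ref{criterion}.
\end{proof}

\subsection*{A normal form for two-step towers}\

\begin{Lemma}\label{normal}
Every two-step symplectic Bott manifold is symplectomorphic to one in
which $\alpha_i=0$ for all $i\in I$, and in which, for all $k\notin I$,
$$ \alpha_k=u \quad\text{or}\quad \alpha_k=cy_j+u,
 \qquad\text{with } 0\neq u\in V,\ \ 0\neq c\in\Z,\ \ j\notin I. $$
\end{Lemma}

\begin{proof}
First consider a tower with the integral cohomology ring of a product of
lines. All squares of degree two classes are even, so by
\eqref{relations} all the $\alpha_k$ are even, and the $y_k/2$ form an
integral basis. The classes of square zero span $H^2$, so every $y_k^2$
vanishes. Then $\alpha_k^2=0$, and $\alpha_k=cy_j$ for some $j$ and some
integer $c$.

Now let $M$ be two-step. The quotient by $(V)$ has no torsion, so
$V=H^2(M_I;\Z)$. Thus the preceding paragraph applies both to $M_I$ and to
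the fibre of $M\to M_I$. It shows that $\alpha_i$ is an integer multiple
of some $y_j$ for $i\in I$. For $k\notin I$, it shows that
$\alpha_k=cy_j+u$ with $c\in\Z$ and $u\in V$, where $j\notin I$ if
$c\neq0$.

Go through the stages in increasing order. Whenever $\alpha_k=cy_j$ with
$c\neq0$, replace it by $c\alpha_j$, using Corollary~\ref{move}. For
$k\in I$ the result is zero. For $k\notin I$ it has the required form,
because $\alpha_j$ already does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Being two-step is a property of the ring, so $M'$ is also two-step. Put
both towers into the form of Lemma~\ref{normal}, and match their stages by
Lemma~\ref{match}. Let $K_0=I$.

Let $k\notin I$. If $\alpha_k=cy_j+u$ with $c\neq0$, then $\alpha_k^2$
contains the non-zero term $2cy_ju$. Hence
\begin{equation}\label{inV}
 \alpha_k\in V \iff \alpha_k^2\in H^4(M_I;\Q),
\end{equation}
and the same holds for $\alpha_k'$. Let $K_1$ be the set of stages
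$k\notin I$ that satisfy these conditions. For $j\in K_1$, let $S_j$ be
the product of those factors of $M_I$ on which $\alpha_j$ has a non-zero
coordinate. There are at least two of them, because $\alpha_j^2\neq0$. So
$(S_j,\alpha_j)$ is elementary, and $S_j$ can be read off from
$\alpha_j^2$. In particular, every class in $V\otimes\Q$ whose square is
$\alpha_j^2$ comes from $S_j$. This applies to $\alpha_j'$.

Consider one of the remaining stages $k$. If $\alpha_k'=\pm\alpha_k$, put
it in $K_3$. Otherwise Lemma~\ref{shape} applies, with $j\notin I$. By
symmetry we may assume that $c\neq0$. The normal form of $\alpha_k$ shows
that $dw$ is a non-zero element of $V$, so $w\in V\otimes\Q$. Since
$\alpha_j^2=w^2$, it follows from \eqref{inV} that $j\in K_1$, and then
$w$ comes from $S_j$. So we can put $k$ in $K_2$.
Theorem~\ref{criterion} completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

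Let $e_1,e_2$ be the standard basis of $H^2(\PP^1\times\PP^1;\Z)$. We
write $(a,b)$ for $ae_1+be_2$.

\subsection*{Two rigid threefolds}\

Let $M$ and $M'$ be the bundles over $\PP^1\times\PP^1$ with
$\alpha_3=(1,9)$ and $\alpha_3'=(3,3)$. These classes have equal squares
and are congruent modulo $2$. The class $(u,v)+y_3$ is K\"ahler on both
manifolds exactly if $u>3$ and $v>9$. For all such $u$ and $v$ the
manifolds are symplectomorphic. In Construction~\ref{first} we have
$z_0=(2,6)$ and $z_0'=(-1,3)$, and $D_0$ is a curve of genus five.

For $a,b>0$, the bundles $\calO(a,b)$ and $\calO(-a,-b)$ have no first
cohomology. It follows that $H^1(M,TM)=H^1(M',TM')=0$. So neither manifold
is the special fibre of a smooth holomorphic family whose general fibre is
the other.

\subsection*{Two stages that must change together}\

Let $w=(6,\tfrac12)$, and consider towers over $\PP^1\times\PP^1$ with
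$$ \alpha_3=(3,1),\quad \alpha_4=6y_3+2w;\qquad\quad
   \alpha_3'=(1,3),\quad \alpha_4'=2y_3+6w. $$
We have $y_3^2=w^2=6e_1e_2$, and both differences $\alpha_k-\alpha_k'$ are
even. So all four combinations give the same two-step cohomology ring. By
\eqref{kahler}, the class $(u,v)+7y_3+y_4$ is K\"ahler under the following
conditions.
$$ \def\arraystretch{1.3}
\begin{array}{c|c}
 \text{tower} & \text{K\"ahler condition}\\ \hline
 M=(\alpha_3,\alpha_4) & u>27,\ v>12\\
 M'=(\alpha_3',\alpha_4') & u>41,\ v>24\\
 (\alpha_3,\alpha_4') & u>51,\ v>8\\
 (\alpha_3',\alpha_4) & u>13,\ v>38
\end{array} $$
For $(u,v)=(42,25)$, the class is K\"ahler on $M$ and on $M'$, but on
neither of the two intermediate towers. By Theorem~\ref{main}, $M$ and
$M'$ are nevertheless symplectomorphic. The fourth stage belongs to $M$.
In Proposition~\ref{second} we have $z=(\tfrac92,\tfrac34)$, $m=4$, $p=2$,
and $q=1$.

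\appendix

\section{A ``long neck'' taming form}\label{app:taming}

Here we prove Proposition~\ref{taming}. The form is of the kind used in
tame inflation; see McDuff \cite[\S3]{McD00} and Chakravarthy, Payette,
and Pinsonnault \cite{CPP}. We spread the area of the fibre over a long
cylinder, so that bounded diagonal terms become harmless.

\begin{proof}[Proof of Proposition~\ref{taming}]
Identify $\PP(E)$ with the fibrewise compactification of $L=\Hom(A,B)$.
Let $h>0$ be the value of $\lambda$ on the fibre. Choose closed forms
$\omega_0$ and $\omega_\infty$ on $X$ that tame $J$ and represent the
restrictions of $\lambda$ to the zero section and to the section at
infinity. There is a constant $c_0>0$ such that both forms are at least
$c_0|\xi|^2$ on each pair $(\xi,J\xi)$.

We have $[\omega_0]-[\omega_\infty]=hc_1(L)$. So $L$ has a unitary
connection whose angular form $\theta$ satisfies
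$d\theta=-2\pi(\omega_0-\omega_\infty)/h$. Let $r$ be the logarithm of the
norm on $L$. Let $\mu\colon\R\to(0,h)$ be a smooth function with $\mu'>0$,
such that $\mu$ is a multiple of $e^{2r}$ for $r\ll0$ and $h-\mu$ is a
multiple of $e^{-2r}$ for $r\gg0$. We can choose it with $\sup\mu'$ as
small as we like. The form
$$ \Omega=\omega_0+\frac{1}{2\pi}\,d\big(\mu(r)\theta\big)
 =\Big(1-\frac{\mu}{h}\Big)\omega_0+\frac{\mu}{h}\,\omega_\infty
  +\frac{\mu'}{2\pi}\,dr\wedge\theta $$
extends to a closed form on $\PP(E)$ in the class $\lambda$.

First let $\Gamma$ be $(C,0)$-small, and put $\tilde J=J(\nabla+\Gamma)$.
The induced $\db$-operator on $L$ differs from that of the unitary
connection by a $(0,1)$-form $\gamma$. We have $|\gamma|\leq C_1$, where
$C_1$ does not depend on $\Gamma$ or on $\mu$. The form
$\eta=dr+i\theta+\gamma$ has type $(1,0)$ for $\tilde J$. So, for a
tangent vector $\tilde\xi$ with projection $\xi$,
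$$ (dr\wedge\theta)(\tilde\xi,\tilde J\tilde\xi)
   =|\eta(\tilde\xi)|^2-|\gamma(\xi)|^2 . $$
If $C_1^2\sup\mu'\leq\pi c_0$, we obtain
$$ \Omega(\tilde\xi,\tilde J\tilde\xi)\ \geq\
   \frac{c_0}{2}\,|\xi|^2+\frac{\mu'}{2\pi}\,|\eta(\tilde\xi)|^2 . $$
The right hand side extends continuously across the two sections, and it
is positive definite everywhere. Thus $\Omega$ tames $\tilde J$.

The value of $J(\nabla+\Gamma)$ at a point depends continuously on the
value of $\Gamma^{0,1}$ at the point below it. For $(C,0)$-small forms
these values range over a compact set. So $\Omega$ also tames
$J(\nabla+\Gamma)$ for all $(C,\delta)$-small $\Gamma$, if $\delta$ is
small enough.
\end{proof}

\section{A Wronskian estimate}\label{app:wronskian}

Here we prove the inequality that we used in Proposition~\ref{second}. We
keep the notation of \eqref{uv} and \eqref{st}. The symbols $\lesssim$ and
$\asymp$ hide positive constants that are independent of $\eps\in(0,1]$
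and of the point of $Y$.

\begin{Lemma}\label{wronskian}
We have\quad
$|t\,\db s-s\,\db t|\ \lesssim\
 |s||t|+\eps^{1/(2p)}\big(|s|^2+|t|^2\big)$.
\end{Lemma}

\begin{proof}
Let $\kappa=\eps^{p-1/2}$ and
$\rho=(|\sigma|^2+\eps^2|\sigma'|^2)^{1/2}$. Because $\sigma$ and
$\sigma'$ have no common zeros, $\eps\lesssim\rho\lesssim1$. By
\eqref{norm}, $\max(|u|,|v|)\asymp\rho$.

From \eqref{uv} we get $|\db v|\lesssim|\sigma|+\eps\lesssim\rho$. Hence
$$ |s\,\db t|\lesssim\kappa\,|u|^p|v|^{q-1}\rho . $$
Where $|v|\geq|u|$, this is $\lesssim|s||t|$. Where $|u|\geq|v|$, it is
$\lesssim\kappa\rho^{q-p}|s|^2$, and
$$ \kappa\rho^{q-p}\lesssim\max\big(\eps^{p-1/2},\eps^{q-1/2}\big)
   \leq\eps^{1/2}. $$

The sections $\sigma$, $a$, and $b$ are holomorphic, so
$\db u=\eps(\db\sigma')a^m$. This vanishes over a fixed neighbourhood of
$D$. Outside that neighbourhood, $\rho\asymp1$ and
$$ |t\,\db s|\lesssim\eps\,|t|\,|u|^{p-1}. $$
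Where $|u|\geq|v|$, we have $|u|\asymp1$, and this is $\lesssim|s||t|$.
Where $|v|\geq|u|$, we have $|t|\asymp\kappa$, and
$$ \eps\,|t|\,|u|^{p-1}\asymp
 \eps\kappa^{-1/p}\,|t|^{1+1/p}|s|^{1-1/p}
 \leq\eps^{1/(2p)}\big(|s|^2+|t|^2\big). \qedhere $$
\end{proof}

\end{document}
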